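\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,bm,mathrsfs}
\usepackage[colorlinks=true, linkcolor=red, citecolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Ztwo}{\mathbb{Z}_2}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\tri}{\mathscr{T}}
\newcommand{\T}{\bm{T}}
\newcommand{\w}{\bm{w}}
\newcommand{\bal}{\bm{b}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\te}{\mathfrak{e}}
\newcommand{\ttt}{\mathfrak{tt}}
\newcommand{\tqq}{\mathfrak{qq}}
\newcommand{\tqtt}{\mathfrak{qtt}}
\newcommand{\tqqq}{\mathfrak{qqq}}

\begin{document}

\title[The Complexity and the Dual Spine]
{The Complexity of Prime 3-manifolds and \\ the $\Ztwo$-Thurston Norm via the Dual Spine}
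\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\T(M)$ be the least number of tetrahedra needed to triangulate a closed orientable connected prime 3-manifold $M$. We give a short proof of two inequalities due to Nakamura and, independently, to Jaco, Rubinstein, Spreer and Tillmann:
\begin{enumerate}
\item if $0\neq\varphi\in H^1(M;\Ztwo)$, then $\T(M)\geqslant 2+2\|\varphi\|$, except for lens spaces with $\T(M)=1+2\|\varphi\|$;
\item if $\varphi_1,\varphi_2,\varphi_3$ are the non-zero elements of a rank-2 subgroup of $H^1(M;\Ztwo)$, then $\T(M)\geqslant 2+\|\varphi_1\|+\|\varphi_2\|+\|\varphi_3\|$.
\end{enumerate}
Both follow from one count in the dual spine. The count is valid for every triangulation, so none of the structure theory of minimal triangulations is needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Introduction}

Let $M$ be a closed orientable connected 3-manifold. Its triangulations may be pseudo-simplicial and may have any number of vertices. We write $\T(\tri)$ for the number of tetrahedra in a triangulation $\tri$; the least value of $\T(\tri)$ is the \emph{complexity} $\T(M)$. For a closed surface $F$, let $\chi_-(F)$ be the sum of $\max\{0,-\chi\}$ over its components. The \emph{$\Ztwo$-Thurston norm} $\|\varphi\|$ of a class $\varphi\in H^1(M;\Ztwo)$ is the least value of $\chi_-$ on closed embedded surfaces dual to $\varphi$.

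Jaco, Rubinstein and Tillmann bounded the complexity from below by this norm, first for lens spaces \cite{JRT:Lens} and then for irreducible atoroidal manifolds \cite{JRT:Z2}. Nakamura extended their bounds to all prime manifolds.

\begin{thmalpha}[{\cite{Nak}}] \label{thm:rank1}
If $M$ is prime and $\varphi\in H^1(M;\Ztwo)$ is non-zero, then
\[
\T(M)\geqslant 2+2\|\varphi\|,
\]
or else $M$ is a lens space and $\T(M)=1+2\|\varphi\|$.
\end{thmalpha}

\begin{thmalpha}[{\cite{Nak}}] \label{thm:rank2}
If $M$ is prime and $\{0,\varphi_1,\varphi_2,\varphi_3\}\leqslant H^1(M;\Ztwo)$ has rank~2, then
\[
\T(M)\geqslant 2+\|\varphi_1\|+\|\varphi_2\|+\|\varphi_3\|.
\]
\end{thmalpha}

Jaco, Rubinstein, Spreer and Tillmann obtained these bounds independently for irreducible manifolds \cite{JRST}. Both treatments rest on the theory of minimal triangulations developed in \cite{JR:0-efficient,JRT:Lens,JRT:Z2}. They use 0-efficiency, the classification of edges of low degree, restrictions on how maximal layered solid tori intersect, and an induction by edge flips. They then examine the remaining configurations around edges of degree 5 and 6.

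Our aim is to prove both theorems at once without any of these ingredients. We deduce them from the following statement about arbitrary triangulations, in which the rank-1 case appears as the triple $(\varphi,\varphi,0)$.

\begin{thm} \label{thm:main}
Suppose that $M$ contains no non-separating sphere and no projective plane. Let $\varphi_1,\varphi_2,\varphi_3\in H^1(M;\Ztwo)$ be classes, not all zero, whose sum is zero. Then every triangulation $\tri$ of $M$ satisfies
\[
\T(\tri)\geqslant 2+\|\varphi_1\|+\|\varphi_2\|+\|\varphi_3\|,
\]
unless one of the classes is zero, $\tri$ is a layered lens space, and $\T(\tri)=1+\sum_i\|\varphi_i\|$.
\end{thm}

Apart from elementary PL topology, we use only the classical list of triangulations with one tetrahedron. Several ideas come from earlier work. The coloring and the canonical surfaces are those of \cite{JRT:Lens,JRT:Z2}, and Lemma~\ref{lem:euler} is a variant of the Euler characteristic formulas found there. Paying for a deficit in the count by non-overlapping compressions is the central idea of \cite{Nak,JRST}. Amendola and Martelli \cite{AM} cut a spine along a surface dual to a $\Ztwo$-class. In a $\mathbb{Z}_3$ setting, Hobkirk and Spreer \cite{HS} select disjoint compressions by a bipartition and keep track of non-separation, much as we do in Lemmas~\ref{lem:surgery} and~\ref{lem:balance}. Burton \cite{Burton} showed that chains in the dual graph of a minimal triangulation force layering.

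The simplification comes from counting the components of the cut-open spine in place of individual edges. Each component has Euler characteristic at most~1, and this reduces the inequality to an estimate for independent sets in a graph. Layered triangulations enter only in identifying the exceptional case.

\subsection*{Outline}

In \S\ref{sec:Spine} we cut the dual spine along the canonical surfaces and prove two lemmas about the resulting pieces. In \S\ref{sec:Inequality} we deduce Theorems~\ref{thm:rank1} and~\ref{thm:rank2} from Theorem~\ref{thm:main}, and then prove the latter. A plan of the count is given at the start of that section.

\section{Canonical Surfaces in the Dual Spine}
\label{sec:Spine}

Let $M$, $\tri$ and $\varphi_1,\varphi_2,\varphi_3$ be as in Theorem~\ref{thm:main}, and put $\T=\T(\tri)$. We orient the tetrahedra coherently, so that all face pairings reverse orientation.

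\subsection{Layered Triangulations}
\label{ssec:Layered}

We recall some terminology; see \cite{JR:Layered}. The \emph{standard torus} is a square, divided by a diagonal, with opposite sides identified. Any of its three edges can serve as the diagonal. The half-turn of the square preserves orientation, exchanges the two faces, and maps each edge to itself in reverse.

Pairing two faces of a 3-simplex $0123$ by the map $012\to123$ gives a solid torus bounded by a standard torus. \emph{Layering} along a boundary edge $u$ glues two faces of a new 3-simplex onto the square with diagonal $u$, their common edge going to $u$. This again gives a solid torus bounded by a standard torus, and the result of any number of layerings is a \emph{layered solid torus}. \emph{Folding} along $u$ identifies the two boundary faces by reflecting the square in $u$, and the result is a \emph{layered lens space}. It is a union of two solid tori, because the fold turns the boundary torus into a M\"obius band whose regular neighborhood is a solid torus.

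\subsection{Coloring}
\label{ssec:Coloring}

Fix a spanning tree in the 1-skeleton of $\tri$, and represent each $\varphi_i$ by the unique cocycle vanishing on this tree. The \emph{color} of an edge $e$ is
\[
(\varphi_1[e],\varphi_2[e],\varphi_3[e])\in\{000,\,011,\,101,\,110\},
\]
and $e$ is \emph{even} if its color is $000$. The colors around a face sum to zero. Hence being equal or joined by an even edge is an equivalence relation on the four vertices of each 3-simplex. In the notation of \cite{Nak}, a tetrahedron has type $\te$, $\ttt$, $\tqq$, $\tqtt$ or $\tqqq$ when the class sizes are, respectively,
\[
4,\qquad 3+1,\qquad 2+2,\qquad 2+1+1,\qquad 1+1+1+1.
\]
We write $\T_\te,\dots,\T_\tqqq$ for the numbers of tetrahedra of these types.

\subsection{The Spine}
\label{ssec:Spine}

Consider the 2-skeleton of the cell decomposition dual to $\tri$. It consists of the connected 4-valent dual graph $\Gamma$ and one 2-cell for each edge of $\tri$. We give each 2-cell the color of its edge. Let $P$ be obtained from this 2-skeleton by removing a small open disk from the middle of each 2-cell dual to an edge of the spanning tree. Then $P$ is connected. So is $M\sm P$, since the holes join up all the dual 3-cells. If $\tri$ has $V$ vertices, then it has $2\T$ faces and $\T+V$ edges, so
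\[
\chi(P)=\T-2\T+(\T+V)-(V-1)=1.
\]

The \emph{canonical surface} $F_i\subset P$ is the union of the closed 2-cells dual to edges with $\varphi_i[e]=1$. It meets each 3-simplex in at most one disk, and is a closed embedded surface dual to $\varphi_i$. Put
\[
Y=F_1\cup F_2\cup F_3\neq\varnothing,\qquad S=F_1\cap F_2\cap F_3.
\]
In a 3-simplex, the dual 2-skeleton has six sheets, one for each edge. They are arranged as follows.
\begin{description}
\item[Type $\te$] All sheets are even, and $Y$ is absent.
\item[Type $\ttt$] $Y$ is a disk of one color. The three even sheets form the product of a tripod and an interval, attached to one side of $Y$ along a tripod.
\item[Type $\tqq$] $Y$ is a disk of one color. The two even sheets are attached to \emph{opposite} sides of $Y$, along two arcs that cross once transversely.
\item[Type $\tqtt$] $Y$ consists of three half-disks of different colors sharing an arc of $S$. The even sheet is attached along an arc that runs from one half-disk into another, meeting $S$ once.
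\item[Type $\tqqq$] There is no even sheet, and $S$ has a 4-valent vertex.
\end{description}
Thus $S$ is a subgraph of $\Gamma$ with $\chi(S)=-\T_\tqqq$. Each component of $Y\sm S$ is a surface of one color, and lies in exactly two of the $F_i$.

\subsection{Pieces}
\label{ssec:Pieces}

Let $X$ be the complement in $M$ of a thin open regular neighborhood of $Y$. Put $Q=P\cap X$ and $\partial Q=P\cap\partial X$; the rims of the holes are not counted in $\partial Q$. Then $P$ is the union of $Y$, $Q$, and the mapping cylinder of the attaching map
\[
\pi:\partial Q\longrightarrow Y\cap\Gamma.
\]
By the list above, $\partial Q$ is a disjoint union of circles and trivalent graphs, with $\T_\ttt$ trivalent vertices in all. The map $\pi$ is injective except for one double point in each tetrahedron of type $\tqq$, which we call a \emph{crossing}. The set $\pi^{-1}(S)$ has one point in each tetrahedron of type $\tqtt$, which we call a \emph{color change}. These are exactly the points where a path in $\partial Q$ passes from one color of $Y$ to another.

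\begin{lem} \label{lem:euler}
We have
\[
\T-2+\sum_i\chi(F_i)=\T_\te+\T_\tqq+\T_\tqtt-2\chi(Q).
\]
\end{lem}

\begin{proof}
Since $\chi(P)=\chi(Y)+\chi(Q)-\chi(\partial Q)$ and $\chi(\partial Q)=-\frac12\T_\ttt$, we get
\begin{equation} \label{eqn:Y}
\chi(Y)=1-\chi(Q)-\tfrac12\T_\ttt.
\end{equation}
The cells of $S$ lie in three of the $F_i$, and the other cells of $Y$ lie in two. Therefore
\[
\sum_i\chi(F_i)=2\chi(Y)+\chi(S)=2-2\chi(Q)-\T_\ttt-\T_\tqqq.
\]
Now add $\T-2$ to both sides.
\end{proof}

\begin{defn}
A \emph{piece} is a component $R$ of $Q$, and $\partial R=R\cap\partial Q$. A \emph{cycle} of $R$ is a simple closed curve in $\partial R$. A \emph{self-crossing} of $R$ is a crossing with both preimages in $\partial R$.
\end{defn}

As $P$ is connected and $Y\neq\varnothing$, each $\partial R$ is non-empty. So every piece has a cycle.

\begin{lem} \label{lem:piece}
Every piece $R$ satisfies $\chi(R)\leqslant1$. If $\chi(R)=1$, then each cycle of $R$ bounds a properly embedded disk in any regular neighborhood $N$ of $R$ in $X$.
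\end{lem}

\begin{proof}
The set $M\sm R$ is connected, because it contains the dense connected set $M\sm P$. Adding an outer collar to $N$ gives a regular neighborhood of $R$ in $M$, so $M\sm N$ is connected too. Since $N$ is also connected, if the orientable surface $\partial N$ has several components then each is non-separating in $M$. In that case none is a sphere, and $\chi(\partial N)\leqslant0$.

Hence $2\chi(R)=2\chi(N)=\chi(\partial N)\leqslant2$ in all cases, with equality only if $\partial N$ is a single sphere. A cycle then bounds a disk in $\partial N$, and we push the interior of this disk into $N$.
\end{proof}

\section{The Inequality for Arbitrary Triangulations}
\label{sec:Inequality}

Let us first check that Theorem~\ref{thm:main} implies Theorems~\ref{thm:rank1} and~\ref{thm:rank2}. A prime orientable manifold that contains a non-separating sphere or a projective plane is $S^2\times S^1$ or $\RP^3$. For these two, $H^1(M;\Ztwo)$ has rank~1 and the norm vanishes. Moreover $\T(M)\geqslant2$, since the only closed orientable manifolds with a one-tetrahedron triangulation are $S^3$, $L(4,1)$ and $L(5,2)$; see \cite{JR:0-efficient}. For any other prime manifold, apply Theorem~\ref{thm:main} to a minimal triangulation and the triple $(\varphi,\varphi,0)$ or $(\varphi_1,\varphi_2,\varphi_3)$.

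We turn to Theorem~\ref{thm:main}. By Lemma~\ref{lem:piece}, the only negative contributions to the right side of Lemma~\ref{lem:euler} come from pieces with $\chi=1$, and each contributes $-2$. We shall see that such a piece either provides a compression or carries a self-crossing or a color change. These gains, together with the crossings between different pieces, cover the deficit in all but one configuration. That configuration is a layered lens space.

The count takes place in the \emph{crossing graph} $G$. Its vertices are the pieces, and it has one edge for each crossing between two distinct pieces. It may have multiple edges, but it has no loops.

\subsection{Free Pieces}
\label{ssec:Free}

We begin with the pieces that provide compressions.

\begin{defn}
A piece $R$ is \emph{free} if $\chi(R)=1$ and $\pi$ embeds some cycle of $R$ in $Y\sm S$.
\end{defn}

\begin{lem} \label{lem:surgery}
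If $G$ has $\alpha\geqslant0$ pairwise non-adjacent free pieces, then
\[
\sum_i\|\varphi_i\|\leqslant-\sum_i\chi(F_i)-4\alpha.
\]
\end{lem}

\begin{proof}
Since $M\sm P$ is connected, for each 2-cell $c$ of $Y$ we can fix a loop $\lambda_c$ that crosses $c$ once transversely at its center and otherwise misses $P$.

In each of the $\alpha$ pieces, choose a cycle that $\pi$ embeds in $Y\sm S$. The images are disjoint, because the pieces are non-adjacent. Span these cycles by the disks of Lemma~\ref{lem:piece}, using disjoint neighborhoods thin enough to miss the loops $\lambda_c$. Extend the disks through the mapping cylinder of $\pi$. We obtain $\alpha$ disjoint embedded disks that miss the loops and meet $Y$ exactly in their boundaries. Each boundary lies in $\Gamma\sm S$, so it is contained in two of the $F_i$ and misses the third.

Surger each $F_i$ along the disks whose boundaries it contains, staying away from the loops. The resulting surface $F_i'$ is still dual to $\varphi_i$, and
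\[
\sum_i\chi(F_i')=\sum_i\chi(F_i)+4\alpha.
\]
As the surgery curves lie in $\Gamma$, every component of $F_i'$ contains the center of some 2-cell $c$. The loop $\lambda_c$ crosses this component exactly once, so the component is non-separating. By the hypothesis on $M$, it is neither a sphere nor a projective plane. Hence $\|\varphi_i\|\leqslant\chi_-(F_i')=-\chi(F_i')$.
\end{proof}

\subsection{Figure Eights}
\label{ssec:Eights}

Define the \emph{weight} of a piece $R$ by
\[
\w(R):=\#\{\text{self-crossings of $R$}\}+\#\{\text{color changes on $\partial R$}\}-2\chi(R).
\]
Lemma~\ref{lem:piece} gives $\w(R)\geqslant-2$. For pieces that are not free we can say more.

\begin{defn}
A piece $R$ is a \emph{figure eight} if $\chi(R)=1$ and $\partial R$ is a circle with exactly one self-crossing and no color change. Such a piece has weight $-1$ and is not free.
\end{defn}

\begin{lem} \label{lem:weight}
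A piece of negative weight is either free or a figure eight.
\end{lem}

\begin{proof}
If $\w(R)<0$, then $\chi(R)=1$, and $R$ has at most one self-crossing or color change in total. A cycle cannot change color exactly once, so every cycle of $R$ maps into $Y\sm S$. If there is no self-crossing, any cycle shows that $R$ is free. Otherwise, let $x\in\partial R$ be one of the two preimages of the self-crossing. A cycle avoiding $x$ again shows that $R$ is free. Such a cycle exists unless $\partial R$ is a single circle, because every other non-empty union of circles and trivalent graphs has first Betti number at least~2.
\end{proof}

\subsection{Balancing}
\label{ssec:Balancing}

For a component $C$ of $G$, let $\alpha(C)$ be the largest number of pairwise non-adjacent free pieces in $C$. Define the \emph{balance} of $C$ by
\[
\bal(C):=\#\{\text{edges of $C$}\}+\sum_{R\in C}\w(R)+4\alpha(C).
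\]
Each tetrahedron of type $\tqq$ gives an edge of $G$ or a self-crossing, and each one of type $\tqtt$ gives a color change. So Lemmas~\ref{lem:euler} and~\ref{lem:surgery}, with $\T_\te\geqslant0$, yield
\begin{equation} \label{eqn:balance}
\T-2-\sum_i\|\varphi_i\|\;\geqslant\;\sum_C\bal(C).
\end{equation}

\begin{lem} \label{lem:balance}
If $C$ is a tree all of whose vertices are figure eights, then $\bal(C)=-1$. Otherwise $\bal(C)\geqslant0$.
\end{lem}

\begin{proof}
Suppose that $C$ has $n$ vertices, of which $f$ are free, and $n-1+\beta$ edges. Here $\beta\geqslant0$, with equality exactly when $C$ is a tree. Write $\alpha=\alpha(C)$.

If $f=0$, then $\bal(C)=\beta-1+\sum_{R\in C}(\w(R)+1)$. By Lemma~\ref{lem:weight}, each term $\w(R)+1$ is non-negative, and it vanishes exactly for figure eights. The claim follows in this case.

If $f>0$, then $\alpha\geqslant1$. Choose a spanning tree of $C$, and discard one endpoint of each of the other $\beta$ edges. At least $f-\beta$ free pieces remain. They span a forest, which is bipartite, so $2\alpha\geqslant f-\beta$. Therefore
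\[
\bal(C)\;\geqslant\;(n-1+\beta)-2f-(n-f)+4\alpha\;=\;(2\alpha-f+\beta)+(2\alpha-1)\;>\;0.
\qedhere
\]
\end{proof}

\subsection{Trees of Figure Eights}
\label{ssec:Trees}

It remains to identify the exception in Lemma~\ref{lem:balance}.

\begin{prop} \label{prop:lens}
Suppose that a component $C$ of $G$ is a tree of figure eights. Then $C=G$, one of the $\varphi_i$ is zero, and $\tri$ is a layered lens space.
\end{prop}

\begin{proof}
Let $R_1,\dots,R_n$ be the pieces in $C$, and put $\gamma_j=\pi(\partial R_j)$. Every vertex of $\Gamma$ on one of these curves is a crossing, and both strands through it come from pieces in $C$. Since $\Gamma$ is connected and 4-valent, the curves cover $\Gamma$. It follows that $C=G$, that all tetrahedra have type $\tqq$, and that $\T=2n-1$. Moreover $Y$ is a closed surface, connected because it contains $\Gamma$. It has a single color, so one $\varphi_i$ is zero. By \eqref{eqn:Y},
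\[
\chi(Y)=1-n.
\]

\emph{The dual graph is a chain.} The self-crossing divides each $\gamma_j$ into two simple closed curves, which we call \emph{lobes}. Follow the side of $Y$ to which $R_j$ is attached once around a lobe. We leave the self-crossing on one strand and return on the other, hence on the opposite side of $Y$. As $M$ is orientable, each lobe is therefore the core of a M\"obius band in $Y$.

Form a graph $\Lambda$ whose vertices are the $2n$ lobes, with an edge for each of the $n-1$ crossings between distinct curves. Since $G$ is a tree, $\Lambda$ is a forest, and so it has $n+1$ components. Non-adjacent lobes are disjoint unless they belong to the same $\gamma_j$, in which case rounding their corners at the self-crossing separates them. If a component of $\Lambda$ had three or more vertices, we could choose two non-adjacent lobes from it and one lobe from each other component. This would give $n+2$ disjoint M\"obius bands in the connected surface $Y$, forcing $\chi(Y)\leqslant2-(n+2)=-n$, a contradiction.

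So each lobe contains at most one crossing with another curve. Thus $G$ is a path, say $R_1,\dots,R_n$ in this order. Let $\sigma_{2j-1}$ be the tetrahedron at the self-crossing of $R_j$, and let $\sigma_{2j}$ be the one at the crossing of $R_j$ with $R_{j+1}$. Then $\sigma_k$ and $\sigma_{k+1}$ are glued along two faces for $1\leqslant k<\T$. The two remaining lobes are loops of $\Gamma$, one at $\sigma_1$ and one at $\sigma_{\T}$.

\emph{The gluings are layerings.} Every face has exactly one even edge. Between two such faces there are two affine bijections matching the even edges, and exactly one of them reverses orientation. Hence
\begin{equation} \label{eqn:unique}
\text{each face pairing is determined by the two faces that it pairs.}
\end{equation}

The loop at $\sigma_1$ is a lobe, so it pairs two faces containing different even edges of the 3-simplex. Label the vertices so that these faces are $012$ and $123$, with even edges $02$ and $13$. By \eqref{eqn:unique} the pairing is $012\to123$, which gives the one-tetrahedron solid torus.

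Suppose that $k<\T$ and that $\sigma_1,\dots,\sigma_k$, with the pairings among them, form a layered solid torus. Two faces of $\sigma_{k+1}$, with common edge $u$, are paired with its two boundary faces. The half-turn of $\sigma_{k+1}$ that reverses $u$ exchanges these two faces, and it preserves orientation and the pair of even edges. The half-turn of the standard torus exchanges the two boundary faces, preserves orientation, and reverses each edge. By \eqref{eqn:unique}, the half-turns carry one pairing to the other. So the two pairings agree on $u$, which means that $\sigma_{k+1}$ is attached by a layering.

By induction, all pairings but the last loop produce a layered solid torus. The last loop pairs its two boundary faces, and by \eqref{eqn:unique} this pairing is the fold along the even edge.
\end{proof}

\begin{rem}
The layerings above, followed by the fold, take place alternately along even and non-even edges. Each layering creates an edge of the same color as the edge it covers. So we never layer or fold along the newest edge, and $\tri$ is a layered lens space also in the restricted sense of \cite{Nak}.
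\end{rem}

Theorem~\ref{thm:main} now follows. If no component of $G$ is a tree of figure eights, then \eqref{eqn:balance} and Lemma~\ref{lem:balance} give
\[
\T\geqslant2+\|\varphi_1\|+\|\varphi_2\|+\|\varphi_3\|.
\]
Otherwise, Proposition~\ref{prop:lens} shows that $G$ is connected, that one $\varphi_i$ is zero, and that $\tri$ is a layered lens space. The right side of \eqref{eqn:balance} is then $-1$, so either the same inequality holds or $\T=1+\sum_i\|\varphi_i\|$. \qed

\end{document}
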